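\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}

\title{On the quotient set of the distance set: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be an odd prime power and let $\Delta(E)$ be the distance set of $E\subset\F_q^d$. Iosevich, Koh and Parshall proved that $\Delta(E)/\Delta(E)=\F_q$ if $d$ is even and $|E|\ge 9q^{d/2}$, and that $\Delta(E)/\Delta(E)$ contains every square if $d$ is odd and $|E|\ge 6q^{d/2}$. We give one short proof of both statements, with the constant $4$. The number of representations of a ratio $r$ differs from a nonnegative Fourier quantity by an amount that does not depend on $r$, and we find this amount by averaging over $r$. For even $d$ with $4\mid d$ or $q\equiv1\pmod 4$, the argument also gives the exact threshold $|E|>q^{d/2}$.
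\end{abstract}
\maketitle

\section{Introduction}

Let $\F_q$ be the field with $q$ elements, $q$ odd. The Erd\H os--Falconer distance problem is to bound from below, in terms of the size of $E\subset\F_q^d$, the size of
$$\Delta(E)=\{\|x-y\|:x,y\in E\},\qquad \|x\|=x_1^2+\dots+x_d^2.$$
It goes back to Bourgain, Katz and Tao \cite{BKT04}. Iosevich and Rudnev \cite{IR07} showed that every distance occurs once $|E|>2q^{(d+1)/2}$, and this exponent is optimal in odd dimensions \cite{HIKR11}. For recent progress in even dimensions, see \cite{Zh26,PSX26,PSTX26}.

Iosevich, Koh and Parshall \cite{IKP19} reached the exponent $d/2$ for the quotient set
$$\frac{\Delta(E)}{\Delta(E)}=\left\{\frac ab: a,b\in\Delta(E),\ b\ne0\right\}.$$
Pham \cite{Ph22} found a short proof by group actions for square ratios, and Burstein \cite{Bu24} extended it to all ratios. Both assume that $d=2$ and $q\equiv3\pmod4$, so that distinct points are never at distance zero. Iosevich, Koh and Rakhmonov \cite{IKR23} treated all dimensions and all nondegenerate quadratic forms using the Fourier transform of a cone in $\F_q^{2d}$. They lowered the constants $9$ and $6$ of \cite{IKP19} to $4$ and $3$.

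The aim of this note is a short proof of the two theorems of \cite{IKP19}, for all $d$ and all odd $q$, in the following form. We write $\F_q^+$ for the group of nonzero squares.

\begin{theorem}\label{even}
If $d\ge2$ is even and $E\subset\F_q^d$ satisfies $|E|\ge4q^{d/2}$, then
$$\frac{\Delta(E)}{\Delta(E)}=\F_q.$$
\end{theorem}

\begin{theorem}\label{odd}
If $d\ge3$ is odd and $E\subset\F_q^d$ satisfies $|E|\ge4q^{d/2}$, then
$$\frac{\Delta(E)}{\Delta(E)}\supset\{0\}\cup\F_q^+.$$
\end{theorem}

Let $\nu(t)$ count the ordered pairs of points of $E$ at distance $t$. The proofs in \cite{IKP19,IKR23} compare a lower bound for $\sum_t\nu(t)\nu(rt)$ with an upper bound for $\nu(0)^2$. This is delicate because $\nu(0)^2$ can exceed the main term $|E|^4/q$ by a factor of order $q$. One has to isolate a matching large term in each estimate, in cases that depend on the parity of $d$ and the sign of a power of the Gauss sum.

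Our proof makes no such comparison. However large $\nu(0)^2$ may be, it does not depend on $r$. We use this to compare the count for a given $r$ with its average over $r$, and that average is found by inspection.

This averaging step, in Section \ref{average}, is the contribution of the note. The other ingredients are known. The function $\mu$ below is the spherical average of Mattila \cite{Ma87}, brought to finite fields in \cite{IR07}, and its nonnegativity is also used in \cite{IKP19,Zh26}. Lemma \ref{dual} is the usual Gauss sum calculation behind the Fourier transform of a sphere, and identity \eqref{same} is a compact form of the orthogonality relation in \cite[Section 4]{IKP19}. The crude bound in Section \ref{nonzero} is standard; see, for example, \cite{KS15}. We prove all of these, assuming only the orthogonality of characters and the classical formula \eqref{gauss}.

\subsection{Sharpness of results}
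The exponent $d/2$ is optimal in both theorems, and nonsquares cannot be included in Theorem \ref{odd}; see \cite{IKP19} and \cite[Section 4]{IKR23}.

In even dimensions our argument also determines the best constant, exactly or asymptotically. Remark \ref{exact} shows that $|E|>\frac{q+1}{q-1}q^{d/2}$ always suffices, and that $|E|>q^{d/2}$ suffices if $4\mid d$ or $q\equiv1\pmod4$. On the other hand, for every odd $q$ and even $d$ there is a set of exactly $q^{d/2}$ points whose quotient set consists of the squares \cite[Section 4.1]{IKR23}.

The assumption that $q$ is odd, which is implicit in \cite{IKP19}, is necessary. If $q=16^k$ with $k\ge2$, then $E=\{x:x_1+\dots+x_d\in\F_{16}\}$ has $16q^{d-1}$ points and $\Delta(E)=\F_{16}$.

\section{Proof of Theorem \ref{even}}

Until Section \ref{finish}, the dimension may have either parity. Fix a nontrivial additive character $\chi$ of $\F_q$, and let $\eta$ be the quadratic character of $\F_q^*$. The Gauss sum $G=\sum_{a\in\F_q}\chi(a^2)$ satisfies
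\begin{equation}\label{gauss}
|G|=\sqrt q,\qquad \sum_{a\in\F_q}\chi(sa^2)=\eta(s)G\quad(s\ne0);
\end{equation}
see \cite[Theorems 5.11 and 5.33]{LN97}. For $f:\F_q\to\mathbb R$, $s\in\F_q$ and $r\in\F_q^*$, put
$$\widehat f(s)=\sum_{t\in\F_q}f(t)\chi(st),\qquad W_f(r)=\sum_{t\ne0}f(t)f(rt).$$
We apply this notation to the two nonnegative functions
$$\nu(t)=|\{(x,y)\in E^2:\|x-y\|=t\}|,\qquad
\mu(t)=q^{-d/2}\sum_{\substack{m\in\F_q^d\\ \|m\|=t}}\Big|\sum_{x\in E}\chi(2m\cdot x)\Big|^2.$$
Their total masses are $\widehat\nu(0)=|E|^2$ and, by orthogonality, $\widehat\mu(0)=q^{d/2}|E|$. Denote their masses away from zero by
$$N=\sum_{t\ne0}\nu(t),\qquad M=\sum_{t\ne0}\mu(t).$$

Let $H=\{r\in\F_q^*:\eta(r)^d=1\}$. Thus $H=\F_q^*$ for even $d$ and $H=\F_q^+$ for odd $d$. Both theorems follow once we show that
\begin{equation}\label{goal}
W_\nu(r)>0\quad\text{for every } r\in H.
\end{equation}
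Indeed, there is then some $t\ne0$ with $t,rt\in\Delta(E)$, so the quotient set contains both $r=rt/t$ and $0=0/t$.

The functions $\nu$ and $\mu$ are linked by the following identity, which is proved in Section \ref{prooflemma} by completing a square.

\begin{lemma}\label{dual}
Let $\omega=(G/\sqrt q)^d$, so that $|\omega|=1$. For every $s\ne0$,
$$\widehat\mu(s)=\omega\,\eta(s)^d\,\overline{\widehat\nu(1/s)}.$$
\end{lemma}

\subsection{A lower bound for $W_\nu(r)$}\label{average}

\begin{lemma}\label{constant}
The function $W_\nu-W_\mu$ is constant on $H$.
\end{lemma}

\begin{proof}
Let $r\in H$. For $s\ne0$ and $u=1/(rs)$, Lemma \ref{dual} gives $\widehat\mu(rs)\overline{\widehat\mu(s)}=\widehat\nu(ru)\overline{\widehat\nu(u)}$. Hence
\begin{equation}\label{same}
\sum_{s\ne0}\widehat\mu(rs)\overline{\widehat\mu(s)}=\sum_{u\ne0}\widehat\nu(ru)\overline{\widehat\nu(u)}.
\end{equation}
For real $f$, orthogonality gives $\sum_{s\in\F_q}\widehat f(rs)\overline{\widehat f(s)}=q\sum_{t\in\F_q}f(t)f(rt)$. So \eqref{same} says that
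$$qW_\mu(r)+q\mu(0)^2-\widehat\mu(0)^2=qW_\nu(r)+q\nu(0)^2-\widehat\nu(0)^2.$$
Only the first term on each side involves $r$.
\end{proof}

A constant equals its average, and $W_\mu\ge0$. Therefore, for every $r\in H$,
$$|H|\,W_\nu(r)\ge|H|\big(W_\nu(r)-W_\mu(r)\big)=\sum_{h\in H}W_\nu(h)-\sum_{h\in H}W_\mu(h).$$
The last sum is at most $\sum_{h,t\ne0}\mu(t)\mu(ht)=M^2$, and so
\begin{equation}\label{key}
|H|\,W_\nu(r)\ge\sum_{h\in H}W_\nu(h)-M^2.
\end{equation}

\subsection{Bounds for $N$ and $M$}\label{nonzero}
By Lemma \ref{dual} and $\mu\ge0$, we have $|\widehat\nu(s)|\le\widehat\mu(0)=q^{d/2}|E|$ for $s\ne0$. Hence
$$N=|E|^2-\nu(0)=|E|^2-\frac1q\sum_{s\in\F_q}\widehat\nu(s)\ge\Big(1-\frac1q\Big)\big(|E|^2-q^{d/2}|E|\big).$$
Also $M\le\widehat\mu(0)=q^{d/2}|E|$. Since $q\ge3$ and $|E|\ge4q^{d/2}$, we obtain
\begin{equation}\label{NM}
N\ge\tfrac12|E|^2,\qquad M\le\tfrac14|E|^2.
\end{equation}

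\subsection{Completion of the proof of Theorem \ref{even}}\label{finish}
Let $d$ be even. Then $H=\F_q^*$ and $\sum_{h\in H}W_\nu(h)=N^2$. By \eqref{key} and \eqref{NM}, every $r\ne0$ satisfies
$$(q-1)W_\nu(r)\ge N^2-M^2\ge\tfrac3{16}|E|^4>0.$$
This is \eqref{goal}. \qed

\begin{remark}\label{exact}
We derive the sharper thresholds stated in the introduction; they are not needed for either theorem. For even $d$, the inequality $(q-1)W_\nu(r)\ge N^2-M^2$ holds for every $E$, so it is enough to have $N>M$. Summing Lemma \ref{dual} over $s\ne0$ gives
$$(q-1)q^{d/2}|E|-qM=\omega\big((q-1)|E|^2-qN\big).$$
By \eqref{gauss} we have $\overline G=\eta(-1)G$, so $\omega=\eta(-1)^{d/2}$. If $4\mid d$ or $q\equiv1\pmod4$, then $\omega=1$ and
$$q(N-M)=(q-1)|E|\big(|E|-q^{d/2}\big),$$
which is positive when $|E|>q^{d/2}$. Otherwise $\omega=-1$, and $M\le q^{d/2}|E|$ gives
$$q(N-M)=(q-1)|E|\big(|E|+q^{d/2}\big)-2qM\ge|E|\big((q-1)|E|-(q+1)q^{d/2}\big),$$
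which is positive when $|E|>\frac{q+1}{q-1}q^{d/2}$.
\end{remark}

\section{Proof of Theorem \ref{odd}}

Let $d$ be odd, so that $H=\F_q^+$. Write $N=N_++N_-$, where $N_\pm$ is the sum of $\nu(t)$ over the $t\ne0$ with $\eta(t)=\pm1$. As $h$ runs over $H$, the product $ht$ runs over the coset of $t$. Thus
$$\sum_{h\in H}W_\nu(h)=N_+^2+N_-^2\ge\tfrac12N^2.$$
By \eqref{key} and \eqref{NM}, every $r\in\F_q^+$ satisfies
$$\frac{q-1}2\,W_\nu(r)\ge\tfrac12N^2-M^2\ge\tfrac1{16}|E|^4>0.$$
This is \eqref{goal}. \qed

\section{Proof of Lemma \ref{dual}}\label{prooflemma}

Expanding the square in the definition of $\mu$ gives
$$\widehat\mu(s)=q^{-d/2}\sum_{x,y\in E}\ \sum_{m\in\F_q^d}\chi\big(s\|m\|+2m\cdot(x-y)\big).$$
With $z=x-y$ we have $s\|m\|+2m\cdot z=s\|m+z/s\|-\|z\|/s$. Translating $m$ and applying \eqref{gauss} in each coordinate, we find that the inner sum equals $\eta(s)^dG^d\chi(-\|z\|/s)$. Therefore
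$$\widehat\mu(s)=\omega\,\eta(s)^d\sum_{x,y\in E}\chi\big(-\|x-y\|/s\big)=\omega\,\eta(s)^d\,\overline{\widehat\nu(1/s)},$$
as claimed. \qed

\begin{thebibliography}{99}

\bibitem{BKT04} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{Bu24} W. Burstein, \emph{Group action approaches in Erd\H os quotient set problem}, arXiv:2402.17141.

\bibitem{HIKR11} D. Hart, A. Iosevich, D. Koh and M. Rudnev, \emph{Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H os--Falconer distance conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3255--3275.

\bibitem{IKP19} A. Iosevich, D. Koh and H. Parshall, \emph{On the quotient set of the distance set}, Mosc. J. Comb. Number Theory \textbf{8} (2019), no.~2; arXiv:1802.08297.

\bibitem{IKR23} A. Iosevich, D. Koh and F. Rakhmonov, \emph{The quotient set of the quadratic distance set over finite fields}, arXiv:2301.12021.

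\bibitem{IR07} A. Iosevich and M. Rudnev, \emph{Erd\H os distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{KS15} D. Koh and H.-S. Sun, \emph{Distance sets of two subsets of vector spaces over finite fields}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1679--1692.

\bibitem{LN97} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Ma87} P. Mattila, \emph{Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets}, Mathematika \textbf{34} (1987), 207--228.

\bibitem{Ph22} T. Pham, \emph{Group action and $L^2$-norm estimates of geometric problems}, arXiv:2208.04827.

\bibitem{PSTX26} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, \emph{Distance conjectures via incidence theorems}, arXiv:2610.01795.

\bibitem{PSX26} T. Pham, C.-Y. Shen and B. Xue, \emph{On Erd\H os--Falconer distance problem in even dimensions}, arXiv:2607.17324.

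\bibitem{Zh26} T. Zhang, \emph{A Delsarte linear programming approach to the Erd\H os--Falconer distance problem over finite fields}, arXiv:2606.29965.

\end{thebibliography}

\end{document}
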